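\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\H}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\Eval}{\mathrm{Eval}}
\newcommand{\POS}{\mathbf{POS}}
\newcommand{\qRel}{\mathbf{qRel}}
\newcommand{\qSet}{\mathbf{qSet}}
\newcommand{\qPOS}{\mathbf{qPOS}}

\title{Universal quantum posets as quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

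\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kornell, Lindenhovius and Mislove that
quantum posets form a complete, cocomplete and symmetric monoidal closed
category. Each universal object is the quotient of an explicit quantum
pre-ordered set, and one construction gives both limits and internal homs. The
proof uses only finite-dimensional linear algebra and the calculus of binary
relations. In particular, it does not assume the corresponding theorem for
quantum sets, which becomes a corollary.
\end{abstract}

\maketitle

This paper concerns the category of quantum posets that Kornell, Lindenhovius
and Mislove introduced in \cite{KLM}. Its objects are Kornell's quantum sets
\cite{Kornell}, ordered by Weaver's quantum partial orders \cite{Weaver}. We
first recall enough of this framework to state their main theorem.

A \emph{quantum set} $\X$ is a set of nonzero finite-dimensional Hilbert
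spaces, its \emph{atoms}. When we specify the atoms by an indexed family, we
take a separate copy for each index. A \emph{binary relation} $R$ from $\X$ to
$\Y$ assigns a subspace $R(X,Y)\subseteq L(X,Y)$ to all atoms $X$ of $\X$ and
$Y$ of $\Y$. Binary relations are ordered by entrywise inclusion. Composites,
adjoints and products are given by
\begin{gather*}
(SR)(X,Z)=\sum_Y S(Y,Z)\,R(X,Y),\qquad R^\dag(Y,X)=R(X,Y)^\dag,\\
(R\times R')(X\otimes X',Y\otimes Y')=R(X,Y)\otimes R'(X',Y'),
\end{gather*}
where a product of operator subspaces means the span of the products, and
$\X\times\X'$ has the atoms $X\otimes X'$. The identity relation $I$ has
diagonal entries $\CC 1_X$ and no other nonzero entries. We write composition
by juxtaposition, and it binds more tightly than $\times$.

\begin{definition*}
A \emph{pre-order} on $\X$ is a binary relation $R$ on $\X$ with $I\leq R$ and
$RR\leq R$. It is an \emph{order}, and $(\X,R)$ is a \emph{quantum poset}, if
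also $R\wedge R^\dag=I$. A \emph{function} is a binary relation $F$ with
$F^\dag F\geq I$ and $FF^\dag\leq I$. A function $F\colon(\X,R)\to(\Y,S)$
between quantum pre-ordered sets is \emph{monotone} if $FR\leq SF$.
\end{definition*}

We write $\qRel$ and $\qSet$ for the categories of quantum sets with binary
relations and with functions, and $\qPOS$ for the category of quantum posets
with monotone functions.

\begin{theorem*}[\cite{KLM}]
The category $\qPOS$ has all small limits and colimits, and it is symmetric
monoidal closed for the product $\times$. The quantum posets whose atoms all
have dimension one form a full subcategory that is equivalent to the category
$\POS$ of ordinary posets.
\end{theorem*}

The proof in \cite{KLM}, which is the only earlier one known to us, starts from
the corresponding properties of $\qSet$. These are established in
\cite{Kornell} through a duality with hereditarily atomic von Neumann algebras,
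and monoidal closure draws on the exponentials of von Neumann algebras from
\cite{Collections}. Three further arguments are then needed. Limits are lifted
from $\qSet$, and their antisymmetry is proved by finding a nontrivial
involution below any nontrivial equivalence relation \cite[Section 5]{KLM}.
Coequalizers come from a general existence theorem, after an analysis of
subobjects and extremal quotients \cite[Sections 3 and 6]{KLM}. The internal
hom is cut out of the quantum function set as a largest subset, using range
factorizations and the same involutions \cite[Section 8]{KLM}. Kornell and
Lindenhovius have recently used this largest-subset method for quantum graphs
\cite{Graphs}. Jen\v ca and Lindenhovius have extended part of the order theory
to dagger quantaloids, where they construct power objects by assuming that the
category of maps is monoidal closed \cite{JL}.

Our proof rests instead on a single fact: every quantum pre-ordered set has a
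partially ordered quotient. A colimit is the quotient of a disjoint union, as
it is classically. For a limit or an internal hom, we take one atom $\CC^n$ for
\emph{every} cone or monotone family indexed by $\CC^n$. The resulting quantum
set satisfies the existence half of the universal property by construction. In
its quotient, antisymmetry supplies the uniqueness half. Thus, antisymmetry of
the universal objects is verified once, when quotients are constructed. We need
no von Neumann algebra theory, no analysis of monomorphisms or epimorphisms, and
no existence theorem from category theory. The only result that we import is
the elementary one that $\qRel$ is a dagger symmetric monoidal category
(Appendix \ref{app}).

Several ingredients are due to others. Weaver observed that, by the double
commutant theorem, a quantum pre-order on a von Neumann algebra is a quantum
partial order on a subalgebra \cite[after Definition 2.6]{Weaver}, and this
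quotient is mentioned in \cite[Section 4]{CPO}. We construct it directly, by the
argument with minimal projections that is familiar from the structure theory of
finite-dimensional C*-algebras. Dividing a weakly universal object by an
equivalence relation is a standard device: compare Freyd's adjoint functor
theorem \cite[Section V.6]{MacLane} and the exponentials in exact completions
\cite{CR}. It is known that the atoms of a quantum function set correspond to
irreducible finite-dimensional families of functions \cite[Section 3]{CPO}.
Finally, Sections \ref{sec:def} and \ref{sec:product} reprove routine facts
from \cite{KLM}, and the idea of taking the largest relation that makes
evaluation monotone, together with the proof of its transitivity, comes from
\cite[Section 8]{KLM}. Our contribution is the derivation of the whole theorem
from the quotient.

The theorem is the conjunction of Proposition \ref{prop:classical}, Theorem
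\ref{thm:cocomplete}, Proposition \ref{prop:monoidal} and Corollary
\ref{cor:closed}. Section \ref{sec:qset} is not part of its proof. There, we
recover the theorem for $\qSet$ and the descriptions of limits and internal homs
that are given in \cite{KLM}.

\section{Definitions and examples}\label{sec:def}
We collect two consequences of the definition of a function, and we treat the
classical case. Note that every pre-order $R$ satisfies $RR=R$, and that a
self-adjoint relation below an order is below $I$.

\begin{lemma}\label{lem:basic}
Let $F,G\colon\X\to\Y$ be functions, and let $R$ and $S$ be binary relations on
$\X$ and $\Y$, respectively.
\begin{itemize}
\item[(a)] The inequalities $FR\leq SF$, $FRF^\dag\leq S$ and
$R\leq F^\dag SF$ are equivalent.
\item[(b)] If $S$ is an order, then $F=G$ if and only if $GF^\dag\leq S$ and
$FG^\dag\leq S$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), the first inequality gives $FRF^\dag\leq SFF^\dag\leq S$, the second
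gives $R\leq F^\dag FRF^\dag F\leq F^\dag SF$, and the third gives
$FR\leq FF^\dag SF\leq SF$. In (b), the inequalities hold when $F=G$ because
$FF^\dag\leq I\leq S$. Conversely, they give $GF^\dag\leq S\wedge S^\dag=I$, so
$G\leq GF^\dag F\leq F$. By symmetry, $F\leq G$.
\end{proof}

\begin{example}\label{ex:trivial}
The relation $I$ is an order on any quantum set $\X$. Every function $F$ from
$(\X,I)$ to a quantum poset $(\Y,S)$ is monotone, since $F\leq SF$.
\end{example}

\begin{proposition}\label{prop:classical}
The full subcategory of $\qPOS$ on the quantum posets with only one-dimensional
atoms is equivalent to $\POS$.
\end{proposition}

\begin{proof}
If $X$ and $Y$ are one-dimensional, then $L(X,Y)$ has exactly two subspaces.
Hence, for such quantum sets, $R\mapsto\{(X,Y):R(X,Y)\neq0\}$ is a bijection
onto the ordinary relations between the sets of atoms. It respects inclusion,
identities and adjoints. It also respects composition, because nonzero
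operators between one-dimensional spaces are invertible. Thus, orders
correspond to partial orders, functions correspond to maps, and
$FRF^\dag\leq S$ says that the map preserves the order. Taking the set of atoms
is therefore a full and faithful functor to $\POS$. It is essentially surjective
because any set indexes a family of copies of $\CC$.
\end{proof}

\section{Quotients}\label{sec:quotients}
We show that every quantum pre-ordered set has a universal partially ordered
quotient. We use two standard consequences of the spectral theorem. In a unital
$*$-algebra $M$ of operators on a finite-dimensional Hilbert space, the
identity is a sum of minimal projections, and $pMp=\CC p$ for each minimal
projection $p$.

\begin{lemma}\label{lem:split}
Let $E$ be a pre-order on $\W$ with $E^\dag=E$. Then, there are a quantum set
$\V$ and a function $K\colon\W\to\V$ such that $KK^\dag=I$ and $K^\dag K=E$.
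\end{lemma}

\begin{proof}
For each atom $W$, the space $E(W,W)$ is a unital $*$-algebra. Consider the
pairs $(W,p)$ in which $p$ is a minimal projection of $E(W,W)$. Call $(W,p)$
and $(W',p')$ \emph{linked} if $p'E(W,W')p\neq0$; this is a reflexive and
symmetric relation. By Zorn's lemma, there is a maximal family of pairs
$(W_i,p_i)$ no two of which are linked. Every pair is then linked to a member
of this family.

Let $V_i$ be the range of $p_i$, and let $u_i\colon V_i\to W_i$ be the
inclusion, so that $u_iu_i^\dag=p_i$. Let $\V$ have the atoms $V_i$, and put
$K(W,V_i)=u_i^\dag E(W,W_i)$. From $EE=E=E^\dag$, we obtain $KE=K$ and
\[
(KK^\dag)(V_i,V_j)=u_j^\dag E(W_i,W_j)u_i,\qquad
(K^\dag K)(W,W')=\sum_iE(W_i,W')\,p_i\,E(W,W_i).
\]
The first space is $0$ for $i\neq j$, by the choice of the family, and it is
$\CC1_{V_i}$ for $i=j$, by the minimality of $p_i$. Hence, $KK^\dag=I$. The
second formula shows that $K^\dag K\leq E$.

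Given a pair $(W,p)$, choose $i$ and a nonzero
$a\in p_iE(W,W_i)p\subseteq E(W,W_i)$. Then $a^\dag a=a^\dag p_ia$ belongs to
$(K^\dag K)(W,W)$, and it is a nonzero element of $pE(W,W)p=\CC p$. So
$(K^\dag K)(W,W)$ contains every minimal projection of $E(W,W)$, and hence it
contains $1_W$. Therefore, $I\leq K^\dag K$, and $E\leq K^\dag KE=K^\dag K$.
\end{proof}

\begin{definition}
A \emph{reduction} of a quantum pre-ordered set $(\W,P)$ is a function $K$ from
$\W$ to a quantum poset $(\V,Q)$ such that $KK^\dag=I$ and $K^\dag QK=P$.
\end{definition}

A reduction is monotone by Lemma \ref{lem:basic}(a), and it satisfies
$KPK^\dag=Q$.

\begin{proposition}\label{prop:reduction}
Let $(\W,P)$ be a quantum pre-ordered set.
\begin{itemize}
\item[(a)] There exists a reduction $K\colon(\W,P)\to(\V,Q)$.
\item[(b)] For any such reduction and any monotone function $F$ from $(\W,P)$
to a quantum poset $(\Z,T)$, there is a unique function $G\colon\V\to\Z$ with
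$GK=F$. It is monotone, and it equals $FK^\dag$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The relation $E=P\wedge P^\dag$ is a self-adjoint pre-order, since $EE$ is
below both $PP=P$ and $P^\dag P^\dag=P^\dag$. Take $K$ from Lemma
\ref{lem:split}, and let $Q=KPK^\dag$. Since $I\leq E\leq P$, we have $Q\geq I$,
$QQ=KPEPK^\dag=Q$ and $K^\dag QK=EPE=P$. It follows that
$K^\dag(Q\wedge Q^\dag)K\leq P\wedge P^\dag=K^\dag K$. Composing with $K$ on the
left and $K^\dag$ on the right, we find that $Q\wedge Q^\dag\leq I$.

(b) If $GK=F$, then $G=GKK^\dag=FK^\dag$. Conversely, $G=FK^\dag$ satisfies
\[
G^\dag G=KF^\dag FK^\dag\geq I,\qquad GG^\dag\leq GQG^\dag=FPF^\dag\leq T.
\]
Being self-adjoint and below $T$, the relation $GG^\dag$ is below $I$. So $G$ is
a monotone function. Finally, $(GK)F^\dag=F(GK)^\dag=GG^\dag\leq T$, whence
$GK=F$ by Lemma \ref{lem:basic}(b).
\end{proof}

\section{Cocompleteness}
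We construct colimits by gluing the objects of a diagram along its morphisms
and then reducing.

\begin{theorem}\label{thm:cocomplete}
Every small diagram in $\qPOS$ has a colimit.
\end{theorem}

\begin{proof}
Let the diagram have objects $(\X_\alpha,R_\alpha)$ and morphisms
$D_f\colon\X_\alpha\to\X_\beta$, for $f\colon\alpha\to\beta$. Let $\W$ be the
disjoint union of the $\X_\alpha$, with inclusions $J_\alpha$. Let $B$ be the
join of all the relations
\[
J_\alpha R_\alpha J_\alpha^\dag,\qquad (J_\beta D_f)J_\alpha^\dag,\qquad
J_\alpha(J_\beta D_f)^\dag,
\]
and let $P=\bigvee_{n\geq0}B^n$, which is the least pre-order above $B$.

Let $(\Z,T)$ be a quantum poset. By Lemma \ref{lem:union}, functions
$F\colon\W\to\Z$ correspond bijectively to families of functions
$F_\alpha=FJ_\alpha$. The relation $F^\dag TF$ is a pre-order, because
$F^\dag F\geq I$ and $FF^\dag\leq I$. Hence, by Lemma \ref{lem:basic}(a), $F$ is
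monotone on $(\W,P)$ if and only if $B\leq F^\dag TF$, that is, if and only if
$FBF^\dag\leq T$. This says that, for all $\alpha$ and all
$f\colon\alpha\to\beta$,
\[
F_\alpha R_\alpha F_\alpha^\dag\leq T,\qquad (F_\beta D_f)F_\alpha^\dag\leq T,
\qquad F_\alpha(F_\beta D_f)^\dag\leq T.
\]
By Lemma \ref{lem:basic}, these conditions mean that each $F_\alpha$ is monotone
and that $F_\beta D_f=F_\alpha$. Thus, the monotone functions $(\W,P)\to(\Z,T)$
correspond exactly to the cocones with vertex $(\Z,T)$. By Proposition
\ref{prop:reduction}, a reduction $K$ of $(\W,P)$ exists, and the functions
$KJ_\alpha$ form a colimiting cocone.
\end{proof}

\section{Monoidal product}\label{sec:product}
We check that the monoidal structure of $\qRel$ passes to $\qPOS$. Its unit
$\mathbf 1$ has the single atom $\CC$.

\begin{proposition}\label{prop:monoidal}
The product $(\X,R)\times(\Y,S)=(\X\times\Y,R\times S)$ and the unit
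$(\mathbf 1,I)$ make $\qPOS$ a symmetric monoidal category.
\end{proposition}

\begin{proof}
The operation $\times$ preserves identities, composites, adjoints and
inequalities. Hence, it preserves pre-orders, functions and monotonicity. For
subspaces $A,A'$ of one vector space and $B,B'$ of another, we have
$(A\otimes B)\cap(A'\otimes B')=(A\cap A')\otimes(B\cap B')$, as one sees by
choosing a basis of each space that contains bases of both subspaces. Therefore,
\[
(R\times S)\wedge(R\times S)^\dag=(R\wedge R^\dag)\times(S\wedge S^\dag)=I
\]
for orders $R$ and $S$. Each component $\Theta$ of the associator, the unitors
or the symmetry of $\qRel$ has inverse $\Theta^\dag$, so both $\Theta$ and its
inverse are functions. By naturality in $\qRel$, they intertwine the product
orders, so both are monotone. The naturality and coherence equations hold in
$\qPOS$ because they hold in $\qRel$.
\end{proof}

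\section{Completeness and monoidal closure}
We obtain limits and internal homs together, by classifying the cones whose
vertex has the form $\X\times\Y$ for a fixed quantum poset $\Y$.

\begin{theorem}\label{thm:universal}
Let $(\Y,S)$ be a quantum poset, and let $D$ be a small diagram in $\qPOS$ with
objects $(\Z_\alpha,T_\alpha)$. Then, there are a quantum poset $(\V,Q)$ and a
cone $(U_\alpha)$ from $(\V,Q)\times(\Y,S)$ to $D$ with the following
properties:
\begin{itemize}
\item[(1)] If $N$ is a binary relation on $\V$ with
$U_\alpha(N\times S)U_\alpha^\dag\leq T_\alpha$ for all $\alpha$, then $N\leq Q$.
\item[(2)] For each quantum poset $(\X,R)$ and each cone $(F_\alpha)$ from
$(\X,R)\times(\Y,S)$ to $D$, there is a unique monotone function
$G\colon(\X,R)\to(\V,Q)$ such that $U_\alpha(G\times I)=F_\alpha$ for all
$\alpha$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\H_n$ be the quantum set with the single atom $\CC^n$. The pairs
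$c=(n,(c_\alpha))$, where $n\geq1$ and $(c_\alpha)$ is a cone from
$(\H_n,I)\times(\Y,S)$ to $D$, form a set. Let $\W$ have one atom $\CC^n$ for
each such pair, with inclusion $J_c\colon\H_n\to\W$. By Lemma \ref{lem:union},
there are unique functions $C_\alpha\colon\W\times\Y\to\Z_\alpha$ such that
$C_\alpha(J_c\times I)=c_\alpha$ for all $c$. By uniqueness,
$D_fC_\alpha=C_\beta$ for each $f\colon\alpha\to\beta$.

Call a binary relation $N$ on $\W$ \emph{admissible} if
$C_\alpha(N\times S)C_\alpha^\dag\leq T_\alpha$ for all $\alpha$. The join $P$
of all admissible relations is admissible. So are $I=\bigvee_cJ_cJ_c^\dag$ and
$PP$, because
\begin{align*}
C_\alpha(I\times S)C_\alpha^\dag
&=\bigvee_cc_\alpha(I\times S)c_\alpha^\dag\leq T_\alpha,\\
C_\alpha(PP\times S)C_\alpha^\dag
&\leq C_\alpha(P\times S)C_\alpha^\dag\,C_\alpha(P\times S)C_\alpha^\dag
\leq T_\alpha T_\alpha=T_\alpha.
\end{align*}
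Hence, $P$ is a pre-order, and each $C_\alpha$ is monotone for $P\times S$.

Let $K\colon(\W,P)\to(\V,Q)$ be a reduction. Then $K\times I$ is a reduction
from $(\W\times\Y,P\times S)$ to $(\V\times\Y,Q\times S)$, since $\times$
preserves the two defining equations. By Proposition \ref{prop:reduction}(b),
the relations $U_\alpha=C_\alpha(K^\dag\times I)$ are monotone functions with
$U_\alpha(K\times I)=C_\alpha$. They satisfy $D_fU_\alpha=U_\beta$, so they form
a cone. If $N$ is as in (1), then $K^\dag NK$ is admissible, by the formula for
$U_\alpha$. So $N=K(K^\dag NK)K^\dag\leq KPK^\dag=Q$, which proves (1).

Now, let $(F_\alpha)$ be as in (2). For each atom $X$ of $\X$, let
$J_X\colon\{X\}\to\X$ be the inclusion, and choose a unitary operator
$X\to\CC^n$. Its span is a function $\Theta_X\colon\{X\}\to\H_n$ with inverse
$\Theta_X^\dag$. By Example \ref{ex:trivial}, $J_X\Theta_X^\dag$ is monotone on
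$(\H_n,I)$, so the functions $F_\alpha(J_X\Theta_X^\dag\times I)$ form one of
the cones that index the atoms of $\W$. Call it $c(X)$. Using Lemma
\ref{lem:union}, define $G_0\colon\X\to\W$ by $G_0J_X=J_{c(X)}\Theta_X$. For
each atom $X$,
\[
C_\alpha(G_0\times I)(J_X\times I)=c(X)_\alpha(\Theta_X\times I)
=F_\alpha(J_X\times I),
\]
so $C_\alpha(G_0\times I)=F_\alpha$. Thus, the function $G=KG_0$ satisfies
$U_\alpha(G\times I)=F_\alpha$ for all $\alpha$.

Finally, let $G$ and $G'$ be any two functions that satisfy these equations.
Then,
\[
U_\alpha(G'RG^\dag\times S)U_\alpha^\dag=F_\alpha(R\times S)F_\alpha^\dag
\leq T_\alpha
\]
for all $\alpha$, so $G'RG^\dag\leq Q$ by (1). The case $G'=G$ shows that $G$
is monotone. In general, we obtain $G'G^\dag\leq Q$ and, by symmetry,
$GG'^\dag\leq Q$. Hence, $G=G'$ by Lemma \ref{lem:basic}(b).
\end{proof}

\begin{corollary}\label{cor:closed}
The symmetric monoidal category $\qPOS$ is complete and closed.
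\end{corollary}

\begin{proof}
If $(\Y,S)$ is the monoidal unit, then (2) says that $(\V,Q)$ is a limit of
$D$. If $D$ consists of a single object $(\Z,T)$, then (2) says that $(\V,Q)$
is an internal hom from $(\Y,S)$ to $(\Z,T)$, with evaluation $U$.
\end{proof}

\section{Quantum function sets}\label{sec:qset}
The main theorem is now proved. We deduce its counterpart for quantum sets,
which is due to Kornell \cite{Kornell}, and we show that our universal objects
have the descriptions given in \cite[Theorems 5.5 and 8.3]{KLM}.

\begin{corollary}
The category $\qSet$ is complete, cocomplete and symmetric monoidal closed.
\end{corollary}

\begin{proof}
By Example \ref{ex:trivial}, the functor $\X\mapsto(\X,I)$ is full and faithful,
and it is left adjoint to the forgetful functor $\qPOS\to\qSet$. Thus, $\qSet$
is a full coreflective subcategory of a complete and cocomplete category, so it
is itself complete and cocomplete. Let $\Z^\Y$ be the quantum set underlying
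the internal hom from $(\Y,I)$ to $(\Z,I)$. Theorem \ref{thm:universal}(2) with
$R=I$ says that its evaluation function $\Eval$ is universal among all
functions $\X\times\Y\to\Z$.
\end{proof}

\begin{corollary}
Limits and internal homs in $\qPOS$ have the following form.
\begin{itemize}
\item[(a)] A limiting cone $U_\alpha\colon(\V,Q)\to(\Z_\alpha,T_\alpha)$ is
also limiting in $\qSet$, and
$Q=\bigwedge_\alpha U_\alpha^\dag T_\alpha U_\alpha$.
\item[(b)] Up to isomorphism, the internal hom from $(\Y,S)$ to $(\Z,T)$ is the
largest subset $\V$ of $\Z^\Y$ for which $\Eval$ restricts to a monotone
function $U\colon(\V\times\Y,I\times S)\to(\Z,T)$. Its order is the largest
binary relation $Q$ with $U(Q\times S)\leq TU$.
\end{itemize}
\end{corollary}

\begin{proof}
Both descriptions of $Q$ follow from Theorem \ref{thm:universal}(1) and Lemma
\ref{lem:basic}(a). The forgetful functor preserves limits because it is a
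right adjoint, which completes (a).

For (b), let $(\V,Q)$ be the internal hom, with evaluation $U$, and define
$M\colon\V\to\Z^\Y$ by $\Eval(M\times I)=U$. Like any function, $M$ satisfies
$MM^\dag M=M$, so $U(M^\dag M\times S)U^\dag=U(I\times S)U^\dag\leq T$. Hence,
$M^\dag M\leq Q$, and so $M^\dag M=I$. Since $MM^\dag\leq I$, we have
$MM^\dag=JJ^\dag$ for the inclusion $J$ of some subset of $\Z^\Y$. Then
$J^\dag M$ and its adjoint are mutually inverse, and $J(J^\dag M)=M$. We may
therefore identify $\V$ with this subset and $M$ with $J$. Let $J'$ be the
inclusion of any subset such that $\Eval(J'\times I)$ is monotone for
$I\times S$. Theorem \ref{thm:universal}(2) gives a function $G$ with
$\Eval(JG\times I)=\Eval(J'\times I)$, so $J'=JG$. Thus,
$J'J'^\dag\leq JJ^\dag$, which means that this subset is contained in $\V$.
\end{proof}

\appendix

\section{Binary relations}\label{app}
We state the rules of calculation that are used above. The category $\qRel$ is
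a dagger symmetric monoidal category \cite[Theorem 3.6]{Kornell}. Explicitly,
$\dag$ is an involution that reverses composition, $\times$ is a bifunctor that
commutes with $\dag$, and the associator, unitors and symmetry are natural
isomorphisms whose inverses are their adjoints. These isomorphisms are spanned
by the usual unitary operators between tensor products. Joins of binary
relations are entrywise sums of subspaces. It is thus immediate from the
defining formulas that composition, $\dag$ and $\times$ preserve arbitrary
joins, and hence inequalities, in each variable.

A \emph{subset} of $\X$ is a quantum set that consists of some of the atoms of
$\X$. Its inclusion $J$ is the function with entries $J(X,X)=\CC1_X$ and no
other nonzero entries. The relations $JJ^\dag$ are exactly the relations on
$\X$ that are below $I$. The \emph{disjoint union} $\X$ of quantum sets $\X_i$
has a copy of each atom of each $\X_i$, and its inclusions satisfy
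$\bigvee_iJ_iJ_i^\dag=I$. For any $\Y$, the quantum set $\X\times\Y$ is then the
disjoint union of the $\X_i\times\Y$, with inclusions $J_i\times I$.

\begin{lemma}\label{lem:union}
Let $\X$ be the disjoint union of quantum sets $\X_i$, and let
$F_i\colon\X_i\to\Z$ be functions. Then, there is a unique function
$F\colon\X\to\Z$ with $FJ_i=F_i$ for all $i$.
\end{lemma}

\begin{proof}
The entries of $FJ_i$ are the entries of $F$ at the atoms of $\X_i$, so exactly
one binary relation $F$ satisfies these equations. We have
$FF^\dag=\bigvee_iFJ_iJ_i^\dag F^\dag=\bigvee_iF_iF_i^\dag\leq I$. Since
$F\geq FJ_iJ_i^\dag=F_iJ_i^\dag$, we also have
$F^\dag F\geq\bigvee_iJ_iF_i^\dag F_iJ_i^\dag\geq\bigvee_iJ_iJ_i^\dag=I$.
\end{proof}

\end{document}
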